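\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cutd}{\operatorname{CUT}_+}
\DeclareMathOperator{\SEP}{SEP}

\title{Steiner Cut Dominants via the Subtour Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Steiner cut dominant of a graph $G$ with terminal set $T$ is the dominant of
the convex hull of the cuts that separate some two terminals. Conforti and Kaibel
proved that, for bounded $|T|$, its non-trivial facets are generated from a finite
list by subdividing and gluing, and that for $|T|\le 5$ they are given by Steiner
trees and Steiner cacti. We give short, self-contained proofs of both results.
A splitting-off argument shows that every such facet arises from a vertex of the
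subtour polytope on $T$ by replacing edges with paths. For at most five terminals
the facet therefore comes from a closed walk, and one exchange argument shows that
this walk traces a tree or a cactus. Neither a forbidden-minor theorem nor an
enumeration of graphs is needed.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Steiner graph} $(G,T)$ consists of a connected graph $G=(V,E)$ and a set
$T\subseteq V$ of at least two \emph{terminals}. We call $S\subseteq V$ a
\emph{Steiner set} if it contains some, but not all, of the terminals. The set
$\delta(S)$ of edges leaving $S$ is then a \emph{Steiner cut}. Identifying cuts
with their incidence vectors, we write the \emph{Steiner cut dominant} as
\[
  \cutd(G,T)=\operatorname{conv}\{\delta(S): S \text{ is a Steiner set}\}
  +\R^E_{\ge0}\,.
\]
For $T=\{s,t\}$ its non-trivial facets, those with positive right-hand side,
correspond to the $s$-$t$-paths (see Skutella and Weber~\cite{SW}). For $T=V$ it
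is the cut dominant, whose non-trivial facets correspond to the vertices of the
subtour relaxation of the graphical traveling salesman problem (see Cornu\'ejols,
Fonlupt, and Naddef~\cite{CFN}).

Conforti and Kaibel~\cite{CK} studied how the facets depend on the number of
terminals. Informally, their two main results are the following.

\begin{description}
\item[Main Result I] For each $\tau$, two operations, \emph{subdividing} and
\emph{gluing}, generate all non-trivial facets with $|T|\le\tau$ from a finite
list. The coefficients and right-hand sides of these facets are bounded in terms
of $\tau$ (Theorem~\ref{thm:I} and Corollary~\ref{cor:rhs} below).
\item[Main Result II] For $|T|\le5$, the non-trivial facets are exactly those
defined by \emph{Steiner tree} and \emph{Steiner cactus inequalities}
(Theorem~\ref{thm:II} below).
\end{description}

In~\cite{CK} the first result is obtained from laminar bases of minimum Steiner
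cuts. The proof of the second builds on the first. It removes non-terminals of
degree three by a $Y\nabla$-reduction, narrows a minimal counterexample down to
seven triples $(|T|,|V|,|E|)$, and then uses ear decompositions to arrive at six
graphs, which have to be excluded. At three points it invokes the forbidden-minor
theorem for cut dominants of Conforti, Fiorini, and Pashkovich~\cite{CFP}. We know
of no other proof of either result.

Our proof of Main Result~II has three steps.
\begin{enumerate}
\item Every non-trivial facet arises from a vertex of the subtour polytope on $T$
by routing its edges along paths of $G$ (Theorem~\ref{thm:routing}).
\item For $|T|\le5$ that vertex is a tour (Lemma~\ref{lem:five}), so the
coefficients of the facet count the edge traversals of a closed walk.
\item This walk never visits two nodes in the order $u,v,u,v$, so it traces a tree
or a cactus (Lemma~\ref{lem:walk}).
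\end{enumerate}
The first step also yields the best possible bound on the right-hand sides in Main
Result~I. For the finite list we keep the decomposition and the degree count
of~\cite{CK}, but replace the laminar families by a short induction.

The first two steps rest on known ideas. Theorem~\ref{thm:routing} is essentially
the \emph{parsimonious property} of Goemans and Bertsimas~\cite{GB}, restated for
vertices instead of optimal values; see also Bertsimas and Teo~\cite{BT}. Its
proof is a fractional version of the splitting-off technique of
Lov\'asz~\cite{Lovasz}. Lemma~\ref{lem:five} is well known (see, e.g., \cite{BB}),
and we prove it by the classical argument for fractional matchings
(cf.\ Balinski~\cite{Balinski}). Our contribution is to apply these ideas to
Steiner cut dominants and to supply the third step. All three steps are proved in
full. Beyond elementary facts on graphs and polyhedra we use only blocking duality.

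Section~\ref{sec:basics} fixes the terminology, and Section~\ref{sec:routing}
contains the routing theorem. Sections~\ref{sec:operations}
and~\ref{sec:irreducible} complete Main Result~I. Sections~\ref{sec:cacti}
and~\ref{sec:five} prove Main Result~II and can be read directly after
Section~\ref{sec:routing}. Section~\ref{sec:conclusion} comments on larger
terminal sets.

\section{Facet weights and tight sets}\label{sec:basics}

Graphs have no loops, but parallel edges are allowed. For a walk $W$, the vector
$\chi(W)\in\R^E$ records how often each edge is traversed. We work with the
polyhedron
\[
  B(G,T)=\{c\in\R^E_{\ge0}: c(\delta(S))\ge2 \text{ for all Steiner sets } S\}\,.
\]
By blocking duality~\cite[Sect.~9.2]{Schrijver}, the non-trivial facets of
$\cutd(G,T)$ are defined precisely by the inequalities $cx\ge2$ in which $c$ is a
vertex of $B(G,T)$. Together with $x\ge0$ they describe $\cutd(G,T)$. Scaling such
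an inequality to have coprime integer coefficients gives its \emph{minimum integer
form}.

Given $c\in B(G,T)$, a Steiner set $S$ is \emph{tight} if $c(\delta(S))=2$, and
$\delta(S)$ is then a \emph{root} of $c$. Complements of tight sets are tight.
The recession cone of $B(G,T)$ is $\R^E_{\ge0}$, so the usual characterizations of
vertices take the following form.

\begin{remark}\label{rem:vertex}
A point $c\in B(G,T)$ is a vertex if and only if it is the unique minimizer over
$B(G,T)$ of a linear function with positive coefficients. In particular, a vertex
$c$ is \emph{minimal}: no other point $z\in B(G,T)$ satisfies $z\le c$. A point of
$B(G,T)$ with all coordinates positive is a vertex if and only if its roots span
$\R^E$.
\end{remark}

If $c$ is a vertex of $B(G,T)$ with all coordinates positive, we call its entries
\emph{facet weights} and say that $(G,T)$ is \emph{facet inducing}. These are the
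notions of~\cite{CK}, except that we scale to right-hand side two.

By minimality, the support of a vertex of $B(G,T)$ is a connected graph containing
$T$. It is simple, since weight could be shifted in either direction between two
parallel edges of the support. Moreover, for each connected subgraph $H$
containing $T$, extension by zeros identifies $B(H,T)$ with a face of $B(G,T)$.
This gives the following.

\begin{remark}\label{rem:support}
Facet inducing Steiner graphs are simple. The vertices of $B(G,T)$ are the facet
weights, extended by zeros, of the facet inducing Steiner graphs $(H,T)$ with
$H\subseteq G$.
\end{remark}

We need the standard uncrossing property of minimum cuts, which is also used
in~\cite{CK}.

\begin{lemma}\label{lem:uncross}
If $R$ and $S$ are tight for $c\in B(G,T)$, then at least one of the following
holds.
\begin{enumerate}
\item[(a)] The sets $R\cap S$ and $R\cup S$ are tight, and all edges between
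$R\setminus S$ and $S\setminus R$ have weight zero.
\item[(b)] Statement (a) holds with $V\setminus R$ in place of $R$. In particular,
all edges between $R\cap S$ and $V\setminus(R\cup S)$ have weight zero.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\eta$ is the incidence vector of the edges between $R\setminus S$ and
$S\setminus R$, then
\begin{equation}\label{eq:uncross}
  \delta(R)+\delta(S)=\delta(R\cap S)+\delta(R\cup S)+2\eta\,.
\end{equation}
Suppose that both $R\cap S$ and $V\setminus(R\cup S)$ contain terminals. Then each
cut on the right has weight at least two, while the left side has weight four.
This gives~(a). Otherwise, as $R$ and $S$ are Steiner sets, both $R\setminus S$
and $S\setminus R$ contain terminals, and the same argument applies to
$V\setminus R$ and $S$.
\end{proof}

\section{Routing vertices of the subtour polytope}\label{sec:routing}

Let $K_T$ be the complete graph on $T$. The \emph{subtour polytope} on $T$ is the
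face
\[
  \SEP(T)=\{y\in B(K_T,T): y(\delta(t))=2\text{ for all }t\in T\}
\]
of $B(K_T,T)$. For $T=\{s,t\}$ it consists of the single point $y_{st}=2$.

\begin{theorem}\label{thm:routing}
For every vertex $c$ of $B(G,T)$ there are a vertex $y$ of $\SEP(T)$ and, for each
edge $st$ of $K_T$, an $s$-$t$-path $P_{st}$ in $G$ such that
\[
  c=\sum_{st\in E(K_T)} y_{st}\,\chi(P_{st})\,.
\]
\end{theorem}

\begin{proof}
Choose positive edge lengths $\ell$ for which $c$ is the unique minimizer over
$B(G,T)$. Let $K$ be the complete graph on $V$. For each edge $uv$ of $K$ fix a
shortest $u$-$v$-path $P_{uv}$ in $G$, and let $d_{uv}$ be its length. The linear
map
\[
  \rho(y)=\sum_{uv\in E(K)}y_{uv}\,\chi(P_{uv})
\]
satisfies $\ell\rho(y)=dy$. It maps $B(K,T)$ into $B(G,T)$, because $P_{uv}$
crosses every cut that separates $u$ from $v$. Conversely, $c$ has simple support
and can be viewed as a point of $B(K,T)$, with $dc\le\ell c$. Hence the minimum of
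$dy$ over $B(K,T)$ equals $\ell c$, and $\rho$ maps every minimizer to $c$. The
minimizers with smallest coordinate sum form a nonempty face of $B(K,T)$. Let $y$
be a vertex of that face. Extension by zeros identifies $\SEP(T)$ with a face of
$B(K,T)$, so it remains to prove $y\in\SEP(T)$.

Let $v$ be any node for which $N=\{u: y_{uv}>0\}$ is nonempty, and fix $a\in N$.
We claim that for each $b\in N$ some tight set of $y$ contains $a$ and $b$, but
not $v$. If $b\ne a$, subtract a small $\varepsilon>0$ from $y_{av}$ and $y_{bv}$
and add it to $y_{ab}$. If $b=a$, only subtract $\varepsilon$ from $y_{av}$. The
coordinate sum decreases, and by the triangle inequality $dy$ does not increase.
So the new vector violates a cut constraint, however small $\varepsilon$ is. The
only cuts that lose weight are those separating $v$ from both $a$ and $b$. One of
them must therefore be a root of $y$, which proves the claim.

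The union of two tight sets that contain $a$ but not $v$ is tight, since
$y_{av}>0$ excludes case~(b) of Lemma~\ref{lem:uncross}. Hence there is a tight
set $S\supseteq N$ with $v\notin S$, and
\[
  0\le y(\delta(S\cup\{v\}))=2-y(\delta(v))<2\,.
\]
By the strict inequality, $S\cup\{v\}$ is not a Steiner set. As $S$ is one, $v$ is
a terminal. The first inequality now gives $y(\delta(v))=2$. Thus $y$ vanishes on
all edges at non-terminals, and, since $N\neq\varnothing$ for every terminal,
it satisfies all degree equations of $\SEP(T)$.
\end{proof}

Let $g(\tau)$ be the largest right-hand side among the minimum integer forms of
the finitely many inequalities $yx\ge2$, where $y$ is a vertex of the subtour
polytope on $\tau$ nodes.

\begin{corollary}\label{cor:rhs}
In minimum integer form, every facet defining inequality of $\cutd(G,T)$ has
right-hand side and coefficients at most $g(|T|)$. The bound on the right-hand
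side is attained for $G=K_T$.
\end{corollary}

\begin{proof}
Let $c$ and $y$ be as in Theorem~\ref{thm:routing}. There is an integer $\gamma$
with $1\le\gamma\le g(|T|)$ such that $\frac\gamma2y$ is integral. Then
$\frac\gamma2cx\ge\gamma$ has integer coefficients, and these are at most
$\gamma$, because minimality implies $c_e\le2$ for all $e$. The last statement
holds since $\SEP(T)$ is a face of $B(K_T,T)$.
\end{proof}

\section{The two operations}\label{sec:operations}

We recall the operations of~\cite{CK}. \emph{Subdividing} an edge $f=uv$ replaces
it by edges $uw$ and $wv$, where $w$ is a new non-terminal. Both new edges inherit
the weight of $f$. \emph{Gluing} applies to Steiner graphs $(G_1,T_1)$ and
$(G_2,T_2)$ whose only common node $w$ is a terminal of both. The result is
$G_1\cup G_2$, with terminal set either $T_1\cup T_2$ or
$(T_1\cup T_2)\setminus\{w\}$. With our scaling, all edges keep their weights.

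\begin{lemma}\label{lem:operations}
\leavevmode
\begin{enumerate}
\item If $(G,T)$ arises from $(G',T)$ by subdividing an edge, then its facet
weights are exactly those inherited from facet weights of $(G',T)$.
\item If $(G,T)$ arises by gluing $(G_1,T_1)$ and $(G_2,T_2)$, then its facet
weights are exactly the vectors $(c_1,c_2)$ with facet weights $c_i$ of
$(G_i,T_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\sigma$ be the injective linear map that copies the weight of $f$ to $uw$
and $wv$. For $z\in\R^E_{\ge0}$ define weights $z'$ on $G'$ by
$z'_f=\min\{z_{uw},z_{wv}\}$, leaving the other entries unchanged. Placing $w$ on
the cheaper side of each cut shows that $z\in B(G,T)$ if and only if
$z'\in B(G',T)$. Thus $\sigma(B(G',T))\subseteq B(G,T)$. A vertex $c$ of $B(G,T)$
equals $\sigma(c')$ by minimality, and so $c'$ is a vertex of $B(G',T)$.

Conversely, let $c'$ be the unique minimizer over $B(G',T)$ for positive lengths
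$\ell'$. Define $\ell$ by giving each of $uw$ and $wv$ half the length of $f$.
Every $z\in B(G,T)$ satisfies $\ell z\ge\ell'z'\ge\ell'c'$, with equality
throughout if and only if $z=\sigma(c')$. Hence $\sigma(c')$ is a vertex.

(2) It suffices to show $B(G,T)=B(G_1,T_1)\times B(G_2,T_2)$, and for this we need
only consider sets $S$ with $w\notin S$. If $S$ is a Steiner set of $(G,T)$, then
for some $i$ the set $S\cap V(G_i)$ is a Steiner set of $(G_i,T_i)$, and its cut
is contained in $\delta(S)$. If $S$ is a Steiner set of $(G_i,T_i)$, then it
misses the nonempty set $T_{3-i}\setminus\{w\}$, so it is a Steiner set of $(G,T)$
with the same cut.
\end{proof}

\section{Irreducible Steiner graphs}\label{sec:irreducible}

A facet inducing Steiner graph is \emph{irreducible} if it has neither a cut node
nor a non-terminal of degree two. Let $\mathcal F_\tau$ be the family of all
irreducible Steiner graphs with at most $\tau$ terminals, each taken with every
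choice of facet weights. A weighted Steiner graph is \emph{constructible} from
$\mathcal F_\tau$ if it arises from a member of $\mathcal F_\tau$ by a sequence of
steps, each of which subdivides an edge or glues on a member of $\mathcal F_\tau$.

The next lemma takes the place of the laminar bases in~\cite{CFN,CK}.

\begin{lemma}\label{lem:rank}
If $c\in B(G,T)$ has only positive coordinates, then its roots span a space of
dimension at most $|V|+|T|-3$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. For $|V|=2$ there is only one Steiner cut. If $|V|\ge3$
and every root is of the form $\delta(t)$ with $t\in T$, then there are at most
$|T|$ roots. So we may assume that some tight set $S$ satisfies $|S|\ge2$ and
$|V\setminus S|\ge2$.

Let $(G_1,T_1)$ and $(G_2,T_2)$ arise by shrinking $S$ and $V\setminus S$,
respectively, to a single terminal, keeping parallel edges. Their Steiner cuts are
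the cuts $\delta(R)$ of the Steiner sets $R$ of $(G,T)$ with $R\supseteq S$ and
$R\subseteq S$, respectively. Thus $c$ restricts to a positive point of
$B(G_i,T_i)$. Let $L_i\subseteq\R^E$ be the span of the roots of that point.

Let $R$ be tight. After complementing $R$ if necessary, case~(a) of
Lemma~\ref{lem:uncross} holds. As $c$ is positive, \eqref{eq:uncross} yields
\[
  \delta(R)=\delta(R\cup S)+\delta(R\cap S)-\delta(S)\in L_1+L_2\,.
\]
The two smaller graphs together have $|V|+2$ nodes and $|T|+2$ terminals, and
$0\ne\delta(S)\in L_1\cap L_2$. By induction,
\[
  \dim(L_1+L_2)\le(|V|+2)+(|T|+2)-6-1=|V|+|T|-3\,.\qedhere
\]
\end{proof}

\begin{theorem}[Conforti and Kaibel~\cite{CK}]\label{thm:I}
\leavevmode
\begin{enumerate}
\item An irreducible Steiner graph $(G,T)$ is a single edge or satisfies
\[
  |E|\le|V|+|T|-3\quad\text{and}\quad|V|\le3|T|-6\,.
\]
In particular, $\mathcal F_\tau$ is finite up to isomorphism for every $\tau$.
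\item Weights $c$ on a Steiner graph $(G,T)$ with $|T|\le\tau$ are facet weights
if and only if the weighted Steiner graph is constructible from $\mathcal F_\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The roots of facet weights span $\R^E$, so Lemma~\ref{lem:rank} gives the
bound on $|E|$. If $G$ is not a single edge, then it is two-connected. Terminals
then have degree at least two and non-terminals degree at least three, whence
\[
  3|V|-|T|\le2|E|\le2|V|+2|T|-6\,.
\]
This gives the bound on $|V|$. Only finitely many Steiner graphs remain, and for
each of them $B(G,T)$ has finitely many vertices.

(2) By Lemma~\ref{lem:operations}, constructible weights are facet weights. For
the converse we use induction on $|E|$, and we may assume that $(G,T)$ is not
irreducible. If some non-terminal has degree two, then $G$, being simple, arises
by subdividing an edge of a smaller graph. In this case we apply
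Lemma~\ref{lem:operations}(1) and induction.

Otherwise $G$ has a cut node. Let $G_2$ be a block containing exactly one cut node
$w$, let $G_1$ be the union of the other blocks, and put
$T_i=(T\cap V(G_i))\cup\{w\}$. Each $G_i$ contains a terminal other than $w$, as
otherwise its weights could be lowered to zero without leaving $B(G,T)$. Hence
$2\le|T_i|\le|T|$, and $(G,T)$ arises by gluing $(G_1,T_1)$ and $(G_2,T_2)$. By
Lemma~\ref{lem:operations}(2), $c$ restricts to facet weights on both. The block
$(G_2,T_2)$ is irreducible, because its non-terminals have the same degrees as in
$G$. Applying induction to $(G_1,T_1)$ completes the proof.
\end{proof}

\section{Trees, cacti, and closed walks}\label{sec:cacti}

A \emph{cactus} is a connected simple graph, other than a tree, in which no edge
lies on two cycles. Thus trees and cacti are the connected simple graphs whose
blocks are edges or cycles. Their \emph{standard weights} are two on bridges and
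one on all other edges. These weights lie in $B(G,T)$ for every choice of $T$,
since a nonempty cut contains a bridge or two edges of a cycle.

Call a node \emph{special} if it is a terminal or a cut node. As in~\cite{CK}, a
tree or cactus with terminal set $T$ is a \emph{Steiner tree} or \emph{Steiner
cactus} if all its leaves are terminals and each of its cycles has at least three
special nodes. With the standard weights $c$, the inequality $cx\ge2$ is the
associated \emph{Steiner tree inequality} or \emph{Steiner cactus inequality}. For
a tree it is equivalent to $x(E)\ge1$.

\begin{lemma}\label{lem:cactus}
Let $(G,T)$ be a Steiner graph in which $G$ is a tree or a cactus. The standard
weights $c$ are facet weights if and only if $(G,T)$ is a Steiner tree or a
Steiner cactus.
\end{lemma}

\begin{proof}
If a leaf is not a terminal, then its edge can be given weight zero, so $c$ is not
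minimal. If a cycle has at most two special nodes, split it into two paths $P$ and
$Q$ without special inner nodes. Deleting the edges and inner nodes of one of
these paths leaves a tree or a cactus containing $T$. The standard weights of the
two resulting graphs are $c\pm(\chi(P)-\chi(Q))$, so $c$ is not a vertex.

Now let $(G,T)$ be a Steiner tree or a Steiner cactus. Every block with at most
one cut node contains a terminal that is not a cut node. Hence, for each cut node
$w$, every component of $G\setminus w$ contains a terminal. It follows that an
edge set inside a block is a Steiner cut whenever it is a cut of that block
separating two special nodes. Both ends of a bridge are special, so every bridge
is a root. The special nodes of a cycle divide it into at least three arcs, and
any two edges from different arcs form a root. For edges $e_1,e_2,e_3$ from three
different arcs, adding the roots $\{e_1,e_2\}$ and $\{e_1,e_3\}$ and subtracting
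$\{e_2,e_3\}$ gives twice the unit vector of $e_1$. Thus the roots span $\R^E$.
\end{proof}

\begin{lemma}\label{lem:walk}
Let $c$ be facet weights of a Steiner graph $(G,T)$ with $|T|\le7$. If $c=\chi(W)$
for a closed walk $W$, then $G$ is a tree or a cactus and $c$ is its standard
weight vector.
\end{lemma}

\begin{proof}
As $c$ is positive, $W$ traverses all of $G$. We say that a closed walk
\emph{alternates} if it visits two distinct nodes $u$ and $v$ in the cyclic order
$u,v,u,v$.

Suppose that $W$ alternates. Cutting it at these four visits yields four walks
$Q_1,\dots,Q_4$ between $u$ and $v$. Assign each terminal to one of these walks
that visits it. As $|T|\le7$, one walk, say $Q_1$, receives at most one terminal.
Let $t$ be that terminal, or $t=u$ if there is none. Cut $Q_1$ at $t$ into a
$u$-$t$-walk $A_1$ and a $t$-$v$-walk $A_2$, and set
\[
  c_i=2\chi(A_i)+\chi(Q_2)+\chi(Q_3)+\chi(Q_4)\qquad(i=1,2)\,.
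\]
We check that $c_1,c_2\in B(G,T)$. If a Steiner set $S$ separates $u$ from $v$,
then each of $Q_2,Q_3,Q_4$ crosses $\delta(S)$. Otherwise we may assume
$u,v\notin S$. If $t\in S$, then both $A_1$ and $A_2$ cross $\delta(S)$. If
$t\notin S$, then $S$ contains a terminal assigned to one of $Q_2,Q_3,Q_4$, and
that walk crosses $\delta(S)$ at least twice. In all cases $c_i(\delta(S))\ge2$.

Since $c=\frac12(c_1+c_2)$ is a vertex, we get $\chi(A_1)=\chi(A_2)$. So $Q_1$
traverses every edge an even number of times. This is impossible, because a
$u$-$v$-walk crosses $\delta(u)$ an odd number of times. Hence $W$ does not
alternate.

It remains to show that a non-alternating closed walk in a simple graph traces a
graph each of whose blocks is an edge traversed twice or a cycle traversed once.
This is clear if no node is repeated in its cyclic sequence of nodes. Otherwise
cut the walk at two visits of a node $u$ into two shorter closed walks. Neither of
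them alternates. They have no common node $v\neq u$, since the whole walk would
then alternate. The claim follows by induction on the length.
\end{proof}

\section{Up to five terminals}\label{sec:five}

We can now prove the second main result.

\begin{theorem}[Conforti and Kaibel~\cite{CK}]\label{thm:II}
A Steiner graph with at most five terminals is facet inducing if and only if it is
a Steiner tree or a Steiner cactus. In that case the standard weights are its only
facet weights.
\end{theorem}

By Remark~\ref{rem:support}, this says that for $|T|\le5$ the non-trivial facets
of $\cutd(G,T)$ are defined exactly by the inequalities of the Steiner trees and
Steiner cacti $(H,T)$ with $H\subseteq G$. One ingredient is still missing.

\begin{lemma}\label{lem:five}
For $3\le|T|\le5$, every vertex of $\SEP(T)$ is the incidence vector of a
Hamiltonian cycle of $K_T$.
\end{lemma}

\begin{proof}
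Every cut of $K_T$ has a side with at most two nodes. Given the degree equations,
$y(\delta(\{s,t\}))\ge2$ is equivalent to $y_{st}\le1$. So $\SEP(T)$ is described
by the degree equations and $0\le y\le1$.

Let $y$ be a vertex, and suppose that the graph $F$ formed by the edges with
fractional values is nonempty. The columns of its node-edge incidence matrix are
linearly independent. Hence $F$ has no even cycle and no more edges than nodes. By
the degree equations, it has no node of degree one. Thus $F$ is $2$-regular and,
having at most five nodes, is a single odd cycle. In the graph formed by the edges
of value one, the nodes of $F$ have degree one and all other nodes have degree
two. This graph has an odd number of nodes of odd degree, a contradiction.
Therefore $y$ is the incidence vector of a simple $2$-regular graph on at most
five nodes, which is a single cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
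Steiner trees and Steiner cacti are facet inducing by Lemma~\ref{lem:cactus}.
Conversely, let $c$ be facet weights of $(G,T)$ with $|T|\le5$, and write
$c=\sum y_{st}\chi(P_{st})$ as in Theorem~\ref{thm:routing}. If $|T|=2$, then $y$
is one edge taken twice. Otherwise $y$ is a Hamiltonian cycle by
Lemma~\ref{lem:five}. In both cases the corresponding paths concatenate to a
closed walk $W$ with $c=\chi(W)$. By Lemma~\ref{lem:walk}, $G$ is a tree or a
cactus with standard weights $c$. By Lemma~\ref{lem:cactus}, $(G,T)$ is a Steiner
tree or a Steiner cactus.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\paragraph*{\bf Six terminals.}
Only Lemma~\ref{lem:five} fails for six terminals. The subtour polytope on six
nodes has a vertex with value $\frac12$ on two disjoint triangles and value one on
a perfect matching between them. Routing each triangle through a non-terminal of
its own gives three paths of length three with common ends and unit weights. This
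is an example from~\cite{CK} of a facet with right-hand side two that does not
come from a cactus.

\medskip
\paragraph*{\bf Growth of the right-hand sides.}
By Corollary~\ref{cor:rhs}, non-terminals do not increase the largest right-hand
side that is possible for a given number of terminals. That number grows at least
exponentially. For each $k\ge3$, Pritchard~\cite{Pritchard} constructed a vertex
of the subtour polytope on $2k$ nodes that has a coordinate $1/F_k$, where $F_k$
is the $k$-th Fibonacci number. Hence $g(2k)\ge2F_k$.

\medskip
\paragraph*{\bf Routing as an operation.}
Conforti and Kaibel~\cite{CK} ask for operations that produce the facets of
$\cutd(G,T)$ from those of the cut dominants of complete graphs on at most $|T|$
nodes. Theorem~\ref{thm:routing} gives a partial answer, since routing produces
all non-trivial facets. However, it also produces valid inequalities that do not
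define facets. We do not know a combinatorial characterization of the routings
that yield facets when $|T|\ge6$.

\end{document}
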